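\documentclass[10pt,twoside,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\hA}{\hat A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{Sharp H\"older exponents for elliptic equations in two variables
and areas of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a H\"older estimate for planar elliptic equations in divergence form
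with measurable coefficients, assuming neither symmetry nor any condition on the
determinant. The exponent is obtained by averaging the coefficients over the
dilates of an arbitrary star-shaped curve, with a weight determined by an
auxiliary convex body. The estimate contains those of Piccinini and Spagnolo and
of Ricciardi. It gives the optimal exponent, as a ratio of two areas, for
{\em every} compact class of symmetric matrices with unit determinant and for
{\em every} compact rotation invariant class of matrices. The main tool is
Wulff's isoperimetric inequality.
\end{abstract}
\begin{description}
\item {\textsc{Key Words:}} linear elliptic equation, optimal H\"older exponent,
non-symmetric coefficients, Wulff inequality
\item {\textsc{MSC 2020 Subject Classification:}} 35J15, 35B65, 30C62, 52A40
\end{description}

\section{Introduction}
In an open set $\Omega\subset\R^2$, consider the equation
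\begin{equation}\label{elliptic}
\mathrm{div}(A(x)\nabla u)=0,
\end{equation}
where $A=(a_{ij})$ is Borel measurable and, for some $0<\lambda\le\Lambda$ and
$M\ge0$,
\begin{equation}\label{bounds}
\lambda|\xi|^2\le\bra A(x)\xi,\xi\ket\le\Lambda|\xi|^2,
\qquad |a_{21}(x)-a_{12}(x)|\le2M
\end{equation}
for $x\in\Omega$, $\xi\in\R^2$. By Morrey's work \cite{Mo}, weak solutions
$u\in H^1_{\mathrm{loc}}(\Omega)$ belong to $C^\alpha_{\mathrm{loc}}(\Omega)$ for
some $\alpha>0$. We are concerned with the best value of $\alpha$.
The next theorem gathers the explicit estimates closest to ours.
In it, $S$ runs over the circles bounding closed discs in $\Omega$, $n$ is the
outer unit normal, and $L=\Lambda/\lambda$.

\begin{Theorem}[Piccinini and Spagnolo \cite{PS}, Ricciardi \cite{R1,R2,R3}]
\label{thm:known}
If $A$ is symmetric, the following exponents are admissible.
\begin{itemize}
\item[(i)] $\alpha=L^{-1/2}$, and $\alpha=\frac4\pi\arctan L^{-1/2}$ if $A=a(x)I$.
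\item[(ii)] $\alpha=\big(\sup_S|S|^{-1}\int_S\bra An,n\ket\dd\sigma\big)^{-1}$,
if $\det A\equiv1$.
\item[(iii)] $\alpha=\inf_S\sup_{\varphi,\psi}\beta(S,\varphi,\psi)$, where
$\varphi,\psi$ are positive functions on $S$, bounded and bounded away from zero,
and
\[
\beta(S,\varphi,\psi)=\sqrt{\frac{\inf\psi}{\sup\varphi}}\;
\frac{\frac4\pi\arctan\Big(\frac{\inf_S\det A/(\varphi\psi)}
{\sup_S\det A/(\varphi\psi)}\Big)^{1/4}}
{\frac1{|S|}\int_S\sqrt{\frac\psi\varphi}\,
\frac{\bra An,n\ket}{\sqrt{\det A}}\dd\sigma}.
\]
\end{itemize}
\end{Theorem}

Part (i) is from \cite{PS}, part (ii) is the main theorem of \cite{R1}, and
part (iii) is the result of \cite{R2} as stated in \cite{R3}.
Bongers \cite{Bo} refined (ii) by an isoperimetric factor which depends on the
solution itself; see Remark~\ref{rem:implicit}.

Each of these estimates is attained by some coefficients. However, all of them
require symmetry, and all are tied to circles. For instance, if $A\ne I$ is
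constant with $\det A=1$, then (ii) gives $2/\mathrm{tr}\,A<1$, although the
solutions are smooth. We remove both restrictions. We then use the resulting
estimate to address a question raised in \cite{R1}: how does the optimal
exponent improve when $A$ is confined to a given class of matrices?

Let $J$ be the counterclockwise rotation by $\pi/2$. A matrix with positive
definite symmetric part can be written in exactly one way as
\begin{equation}\label{decomp}
A=a\hA+bJ,\qquad a>0,\quad b\in\R,
\end{equation}
with $\hA$ symmetric, positive definite and $\det\hA=1$.
Let $\cW$ be the family of compact convex sets $W\subset\R^2$ with nonempty
interior and $W=-W$. We put
\[
q_A(w)=q_{a,b}(w)=aw_1^2+\frac{(w_2+bw_1)^2}{a},
\qquad q_A(W)=\max_{w\in W}q_A(w).
\]
A {\em star body} is a set $V=\{\rho e^{i\theta}:0\le\rho\le\rho_V(\theta)\}$,
where $\rho_V$ is positive, Lipschitz and $2\pi$-periodic. The closed unit disc
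is denoted by $B$, and the area of $W$ by $|W|$.

\begin{Theorem}[Main result]\label{thm:main}
Let $A$ satisfy \eqref{bounds}, let $u$ solve \eqref{elliptic} and let $V$ be a
star body. For $x_0+rV\subset\Omega$ define
\begin{equation}\label{alphaV}
\alpha_V(x_0,r)=\sup_{W\in\cW}\,2|W|
\left(\int_{\de V}q_A(W)\,\frac{\bra\hA n,n\ket}{\bra\xi,n\ket}
\dd\sigma_\xi\right)^{-1},
\end{equation}
where $A$ is evaluated at $x_0+r\xi$ and $n$ is the outer unit normal to $V$ at
$\xi$. If $x_0+RV\subset\Omega$ and $0<r\le R/2$, then
\begin{equation}\label{main}
\osc_{x_0+rV}u\le C\,\|\nabla u\|_{L^2(x_0+RV)}
\exp\left(-\int_r^R\alpha_V(x_0,\rho)\frac{\dd\rho}{\rho}\right),
\end{equation}
where $C=C(V,\lambda,\Lambda,M)$. In particular, $u\in C^\alpha_{\mathrm{loc}}(\Omega)$
with
\[
\alpha=\inf_{x_0\in\Omega}\ \essinf_{r:\,x_0+rV\subset\Omega}\alpha_V(x_0,r).
\]
\end{Theorem}

For symmetric $A$, the choice $V=B$ already gives at least the exponent of
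Theorem~\ref{thm:known}--(iii), circle by circle; we check this in the Appendix.
If moreover $\det A\equiv1$, the best $W$ is a disc, and
\begin{equation}\label{unimodular}
\alpha_V(x_0,r)=2\pi\left(\int_{\de V}
\frac{\bra A(x_0+r\xi)n,n\ket}{\bra\xi,n\ket}\dd\sigma_\xi\right)^{-1}.
\end{equation}
Thus Theorem~\ref{thm:known}--(ii) is the case $V=B$. For constant $A$, the choice
$V=A^{1/2}B$ gives $\alpha=1$. Since H\"older continuity is a local property,
different bodies $V$ may be used in different parts of $\Omega$.

By a {\em class} we mean a nonempty compact set $\cK$ of matrices with positive
definite symmetric part. We denote by $\alpha(\cK)$ the supremum of the exponents
$\alpha\le1$ such that, whenever $A$ takes its values in $\cK$, all solutions of
\eqref{elliptic} are in $C^\alpha_{\mathrm{loc}}$.

\begin{Corollary}\label{cor:class}
Let $\cK$ be a class, and let $V,W\in\cW$ satisfy
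$q_A(W)^{1/2}\hA^{1/2}B\subset V$ for all $A\in\cK$. If the coefficients take
their values in $\cK$, then all solutions of \eqref{elliptic} are locally
H\"older continuous with exponent $|W|/|V|$.
\end{Corollary}

For two large families of classes this gives the exact value of $\alpha(\cK)$.

\begin{Theorem}[Optimal exponents]\label{thm:class}
\
\begin{itemize}
\item[(i)] Let $\cS$ be a class of symmetric matrices with unit determinant, let
$Z\subset(0,\infty)\times\R$ be compact and nonempty, and let
$\cK=\{aG+bJ:G\in\cS,\ (a,b)\in Z\}$. Then
\[
\alpha(\cK)=\frac{|W|}{|V|},\qquad
V=\mathrm{conv}\bigcup_{G\in\cS}G^{1/2}B,\qquad
W=\bigcap_{(a,b)\in Z}\{q_{a,b}\le1\}.
\]
In particular, $\alpha(\cS)=\pi/|V|$.
\item[(ii)] Let $\cK$ be a class which is invariant under conjugation by
rotations. Let $\lambda_A\le\Lambda_A$ be the eigenvalues of the symmetric part
of $A$, and let $b_A=(a_{21}-a_{12})/2$. Then
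\begin{equation}\label{rotation}
\alpha(\cK)=\frac1\pi\int_{-\infty}^{\infty}
\left[\max_{A\in\cK}\Big(\Lambda_A+\frac{(t+b_A)^2}{\lambda_A}\Big)\right]^{-1}\dd t.
\end{equation}
\end{itemize}
In both cases the exponent $\alpha=\alpha(\cK)$ is itself admissible. Moreover,
near the origin there are coefficients with values in $\cK$ and a solution $u$
such that $\max_{|x|=r}|u(x)-u(0)|\ge cr^{\alpha}$ for some $c>0$ and all small $r$.
\end{Theorem}

Both values in Theorem~\ref{thm:known}--(i) are special cases of
\eqref{rotation}. The following two seem to be new.

\begin{Example}[Explicit values]\label{ex:values}
\
\begin{itemize}
\item[(i)] For the class of all matrices satisfying \eqref{bounds}, with $M>0$,
\[
\alpha(\cK)=\frac2\pi\sqrt{\frac\lambda\Lambda}\,
\arctan\frac{\sqrt{\lambda\Lambda}}{M}.
\]
\item[(ii)] For $\cK=\{\diag(k,1/k):1/\Lambda\le k\le\Lambda\}$ with $\Lambda>1$,
and also for the class consisting of its two endpoints,
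\[
\alpha(\cK)=\frac{\pi}{4\arctan(1/\Lambda)+2(\Lambda-1/\Lambda)}.
\]
This is also the optimal exponent for the Beltrami equation
$f_{\bar z}=\mu f_z$ with {\em real} $\mu$, $|\mu|\le(\Lambda-1)/(\Lambda+1)$.
\end{itemize}
\end{Example}

The estimate \eqref{main} is {\em sharp} at a point, in two further senses.

\begin{Example}[Sharpness]\label{ex:sharp}
\
\begin{itemize}
\item[(i)] Let $V$ be any star body. The right hand side of \eqref{alphaV}
depends only on the distribution of the triple $(p,a,b)$, where
$p=\bra\hA n,n\ket/\bra\xi,n\ket^2$, with respect to the measure
$\bra\xi,n\ket\dd\sigma$ on $\de V$, whose mass is $2|V|$. Every finitely
supported distribution of this mass is realized by coefficients $A$, homogeneous
of degree $0$, for which \eqref{elliptic} has a nonzero solution homogeneous of
degree $\alpha_V(0,1)$.
\item[(ii)] Let $A$ be any symmetric matrix field satisfying \eqref{bounds},
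homogeneous of degree $0$, with $\det A\equiv1$. Then there are a star body $V$
and a solution $u$ such that $\osc_{rV}u=2r^{\alpha_V(0,1)}$ for all $r>0$.
Furthermore, $\alpha_V(0,1)>\alpha_B(0,1)$ unless $\bra An,Jn\ket$ is a.e.\
constant on $\de B$.
\end{itemize}
\end{Example}

For classes not covered by Theorem~\ref{thm:class}, such as a general pair of
anisotropic matrices, Corollary~\ref{cor:class} gives only a lower bound, and we
do not claim that it is optimal.

Several ingredients of the proofs are borrowed. Deriving energy decay from the
isoperimetric inequality is Morrey's method \cite{Mo}, used for
Theorem~\ref{thm:known}--(ii) in \cite{Bo}. Integrals of circular means against
$\mathrm d\rho/\rho$ appear in Reich and Walczak \cite{RW}. The connection between
Wulff's theorem and Wirtinger type inequalities is found in \cite{DGS,DP}.
The description of \eqref{elliptic} by a metric in the domain and a metric in the
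target is standard \cite{AIM}; in \cite{NPP} it is used to find the optimal
gradient integrability for two phases. Our homogeneous solutions generalize the
angular stretchings of \cite{R3}, and the layered coefficients in
Section~\ref{sec:class} are modelled on the laminates of homogenization theory
\cite{Mi}.

Theorem~\ref{thm:main} and Corollary~\ref{cor:class} are proved in
Section~\ref{sec:main}, and Theorem~\ref{thm:class} in Section~\ref{sec:class}.
The examples are verified in the Appendix.

\subsubsection*{Notation}
We identify $\R^2$ with $\mathbb C$ and write $\xi\wedge\eta=\bra J\xi,\eta\ket$.
The symmetric matrix of the form $q_{a,b}$ is
\[
H=H_{a,b}=\begin{pmatrix}a+b^2/a&b/a\\ b/a&1/a\end{pmatrix},\qquad\det H=1.
\]
Every symmetric matrix $G$ with $\det G=1$ satisfies $GJG=J$, so that
$(GJ)^2=(JG)^2=-I$.

We parametrize the boundary of a star body $V$ by twice the area swept by the
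radius. This gives a Lipschitz curve $\gamma$, of period $T=2|V|$, with
$\gamma\wedge\gamma'=1$ a.e. The map $(r,t)\mapsto r\gamma(t)$ is locally
bi-Lipschitz for $r>0$, with Jacobian $r$. We set
\[
\nu=-J\gamma'=\frac{n}{\bra\gamma,n\ket},\qquad p=\bra\hA\nu,\nu\ket.
\]
Since $\mathrm dt=\bra\gamma,n\ket\dd\sigma$, the integral in \eqref{alphaV} equals
$\int_0^Tp\,q_A(W)\dd t$. If $V$ is convex, then
$\max_{x\in V}\bra x,\nu\ket=\bra\gamma,\nu\ket=1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In place of the scalar Wirtinger inequalities of \cite{PS,R1,R2}, we use an
inequality for closed plane curves.

\begin{Lemma}[Wirtinger type inequality]\label{lem:wirtinger}
Let $p,a,b$ be bounded measurable functions on $[0,T]$, with $p$ and $a$ positive
and bounded away from zero, and let $q_t=q_{a(t),b(t)}$. For every $W\in\cW$ and
every $T$-periodic $w\in H^1_{\mathrm{loc}}(\R;\R^2)$,
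\begin{equation}\label{wirtinger}
2|W|\int_0^Tw\wedge w'\dd t\le
\int_0^Tp\,q_t(W)\dd t\int_0^T\frac{q_t(w')}{p}\dd t.
\end{equation}
\end{Lemma}
\begin{proof}
The function $N(\eta)=\max_{z\in W}z\wedge\eta$ is a norm, and $N(\eta)$ is the
value of the support function of $W$ at $-J\eta$. Wulff's inequality
(see \cite{DP,Ga}) states that a Jordan polygon with unit tangent $\tau$,
enclosing a region $D$, satisfies $4|W||D|\le(\int_{\de D}N(\tau)\dd\sigma)^2$.
If $w$ parametrizes such a polygon, then $\int w\wedge w'=\pm2|D|$, and hence
\begin{equation}\label{wulff}
2|W|\int_0^Tw\wedge w'\dd t\le\left(\int_0^TN(w')\dd t\right)^2.
\end{equation}
A closed polygon with no three vertices collinear can be cut at
self-intersections into finitely many Jordan polygons. Both integrals in
\eqref{wulff} are additive under this operation, and
$\sum\ell_i^2\le(\sum\ell_i)^2$ for $\ell_i\ge0$. So \eqref{wulff} holds for these
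polygons too. They are dense among periodic $H^1$ curves, and both sides are
continuous in $H^1$. Therefore \eqref{wulff} holds for every $w$.

Since $\det H=1$, we have
$z\wedge\eta=H^{1/2}z\wedge H^{1/2}\eta\le q_t(z)^{1/2}q_t(\eta)^{1/2}$. Thus
\[
N(w')\le\big(p\,q_t(W)\big)^{1/2}\big(q_t(w')/p\big)^{1/2},
\]
and \eqref{wirtinger} follows from \eqref{wulff} and the Cauchy--Schwarz
inequality.
\end{proof}

The next lemma explains the role of $q_A$.

\begin{Lemma}\label{lem:algebra}
Let $A$ be as in \eqref{decomp}, and let $X$ be the matrix with rows $\xi,\eta$.
\begin{itemize}
\item[(i)] If $\eta=JA\xi$, then $\det X=\bra A\xi,\xi\ket$ and
$q_A(XJ\nu)=\bra\hA\nu,\nu\ket\det X$ for every $\nu\in\R^2$.
\item[(ii)] If $X\hA Je=JHXe$ for one vector $e\ne0$, then $X\hA J=JHX$ and
$\eta=JA\xi$.
\end{itemize}
\end{Lemma}
\begin{proof}
The relation $\eta=JA\xi$ is equivalent to $\eta+b\xi=aJ\hA\xi$.

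(i) We have $\det X=\bra J\xi,JA\xi\ket=\bra A\xi,\xi\ket=a\bra\hA\xi,\xi\ket$.
Moreover,
\begin{align*}
q_A(XJ\nu)&=a\bra\xi,J\nu\ket^2+a^{-1}\bra\eta+b\xi,J\nu\ket^2\\
&=a\big[(\nu\wedge\xi)^2+\bra\hA\xi,\nu\ket^2\big]
=a\bra\hA\xi,\xi\ket\bra\hA\nu,\nu\ket,
\end{align*}
by Lagrange's identity for the vectors $\hA^{1/2}\xi$ and $\hA^{1/2}\nu$.

(ii) Since $(\hA J)^2=(JH)^2=-I$, the identity also holds on $\hA Je$, and
$e,\hA Je$ form a basis. The first rows of $X\hA J$ and $JHX$ are $-J\hA\xi$ and
$-(b\xi+\eta)/a$, respectively.
\end{proof}

Suppose $x_0+RV\subset\Omega$. In a star-shaped neighbourhood of this set, the
field $JA\nabla u$ is curl free by \eqref{elliptic}. Hence there is $v\in H^1$ with
$\nabla v=JA\nabla u$. We put $f=(u,v)$ and $w_r(t)=f(x_0+r\gamma(t))$.
In integrals over $[0,T]$, the coefficients are evaluated at $x_0+r\gamma(t)$.

\begin{Proposition}\label{prop:decay}
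Let $m\ge0$ be a bounded measurable function on $(0,R)$ such that
\begin{equation}\label{hyp}
m(r)\int_0^Tw_r\wedge w_r'\dd t\le\int_0^T\frac{q_A(w_r')}{p}\dd t
\qquad\text{for a.e. }r\in(0,R).
\end{equation}
Then \eqref{main} holds with $m$ in place of $\alpha_V(x_0,\cdot)$, and with $C$
depending also on $\sup m$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:algebra}--(i), the energy is
\[
g(r):=\int_{x_0+rV}\bra A\nabla u,\nabla u\ket\dd x=\int_{x_0+rV}\det Df\dd x.
\]
It is absolutely continuous, and
$g'(r)=r\int_0^T\det Df(x_0+r\gamma(t))\dd t$ for a.e.\ $r$.

Approximate $f$ in $H^1$ by smooth maps. By Fubini's theorem, a subsequence
converges in $H^1$ on a.e.\ curve $x_0+r\de V$. Hence, for a.e.\ $r$, the curve
$w_r$ is of class $H^1$, and the chain rule and Green's formula give
\[
w_r'=r\,Df\,J\nu,\qquad 2g(r)=\int_0^Tw_r\wedge w_r'\dd t.
\]
By Lemma~\ref{lem:algebra}--(i) again, $q_A(w_r')/p=r^2\det Df$. So \eqref{hyp}
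says that $2m(r)g(r)\le rg'(r)$ a.e. Integrating, we find
\begin{equation}\label{decay}
g(r)\le g(R)\exp\left(-2\int_r^Rm(\rho)\frac{\dd\rho}\rho\right),\qquad 0<r\le R.
\end{equation}

Now let $r\le R/2$. By the maximum principle \cite[Theorem~8.1]{GT}, for a.e.\
$\rho\in(r,2r)$,
\[
\osc_{x_0+rV}u\le\osc_{x_0+\rho\de V}u
\le C\rho\left(\int_0^T|\nabla u(x_0+\rho\gamma(t))|^2\dd t\right)^{1/2}
\le C\big(\rho g'(\rho)\big)^{1/2}.
\]
We square this inequality and integrate it against $\mathrm d\rho/\rho$ over
$(r,2r)$, obtaining $(\osc_{x_0+rV}u)^2\le Cg(2r)$. The claim follows from
\eqref{decay} at the radius $2r$, because
$\int_r^{2r}m\dd\rho/\rho\le\log2\,\sup m$ and
$g(R)\le\Lambda\|\nabla u\|^2_{L^2(x_0+RV)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The supremum in \eqref{alphaV} may be restricted to a countable dense subset of
$\cW$, so $\alpha_V(x_0,\cdot)$ is measurable. The set $W$ is contained in the
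ellipse $\{q_A\le q_A(W)\}$, whose area is $\pi q_A(W)$. Therefore
\begin{equation}\label{upper}
\alpha_V(x_0,r)\le2\pi\left(\int_0^Tp\dd t\right)^{-1}\le C(V,\lambda,\Lambda).
\end{equation}
By Lemma~\ref{lem:wirtinger}, condition \eqref{hyp} holds with
$m=\alpha_V(x_0,\cdot)$, and Proposition~\ref{prop:decay} gives \eqref{main}.
If $\alpha_V\ge\alpha$, then \eqref{main} gives $\osc_{x_0+rV}u\le Cr^\alpha$ for
small $r$, uniformly for $x_0$ in a compact subset of $\Omega$. As $V$ contains a
disc centered at the origin, $u\in C^\alpha_{\mathrm{loc}}(\Omega)$.
\end{proof}

When $a\equiv1$ and $b\equiv0$, the choice $W=B$ gives equality in the first
inequality of \eqref{upper}. This is formula \eqref{unimodular}.

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The support function of $\hA^{1/2}B$ is $\bra\hA\,\cdot,\cdot\ket^{1/2}$, and that
of $V$ equals $1$ at $\nu$. The assumed inclusion therefore gives
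$p\,q_A(W)\le1$. Hence $\alpha_V\ge2|W|/T=|W|/|V|$.
\end{proof}

\begin{Remark}\label{rem:implicit}
\rm Two earlier estimates, which are not explicit in $A$, correspond to other
choices of $m$ in Proposition~\ref{prop:decay} with $V=B$ and $A$ symmetric.
First, let $C_r$ be the best constant in $\int pa\,y^2\le C_r\int(a/p)\,y'^2$, for
periodic $y$ with $\int pa\,y=0$. Since $\int w\wedge w'=2\int(w_1-c)w_2'$ for every
constant $c$, the Cauchy--Schwarz inequality gives \eqref{hyp} with
$m=C_r^{-1/2}$. This is the intermediate estimate of \cite{R2}.
Second, if $\det A\equiv1$ and we keep the isoperimetric ratio of the particular
curve $w_r$ in \eqref{wulff} with $W=B$, we obtain the factor of \cite{Bo}.
\end{Remark}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}
We begin with a way of producing homogeneous solutions.

\begin{Lemma}\label{lem:homog}
Let $V$ be a star body, let $\alpha>0$, and let $p,a,b$ be $T$-periodic functions
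as in Lemma~\ref{lem:wirtinger}. Suppose that $w$ is Lipschitz, $T$-periodic and
\begin{equation}\label{ode}
w'=\alpha p\,JH_{a,b}\,w\qquad\text{a.e.}
\end{equation}
At the point $r\gamma(t)$, define
\[
\hA=p\,\gamma\otimes\gamma+p^{-1}\gamma'\otimes\gamma',\qquad
A=a\hA+bJ,\qquad f=r^\alpha w(t).
\]
Then $\det\hA=1$, $\bra\hA\nu,\nu\ket=p$, $f\in H^1_{\mathrm{loc}}(\R^2;\R^2)$ and
$Df\hA J=JH\,Df$ a.e. The first component of $f$ solves \eqref{elliptic}.
\end{Lemma}
\begin{proof}
The first two assertions follow from $\gamma\wedge\gamma'=\bra\gamma,\nu\ket=1$ and
$\bra\gamma',\nu\ket=0$. The map $f$ is locally Lipschitz away from the origin, and
$|Df|\le C|x|^{\alpha-1}$, so $f\in H^1_{\mathrm{loc}}$.
Since $\hA J\gamma=\gamma'/p$, we have
\[
Df\hA J\gamma=r^{\alpha-1}w'/p=\alpha r^{\alpha-1}JHw=JH\,Df\gamma .
\]
By Lemma~\ref{lem:algebra}--(ii), the matrix identity holds, and $f=(u,v)$
satisfies $\nabla v=JA\nabla u$. Hence $A\nabla u=-J\nabla v$ is divergence free.
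\end{proof}

Solutions of \eqref{ode} come from convex curves, by the following observation.
Let $W\in\cW$, and let $\omega$ be the parametrization of $\de W$ with
$\omega\wedge\omega'=1$, whose period is $2|W|$. For a.e.\ $s$, and for all
$a,c>0$ and $b\in\R$,
\begin{equation}\label{contact}
q_{a,b}(\omega(s))=q_{a,b}(W)=c\quad\Longrightarrow\quad
\omega'(s)=c^{-1}JH_{a,b}\,\omega(s).
\end{equation}
Indeed, $q_{a,b}\circ\omega$ has a maximum at $s$. So $\omega'$ is orthogonal to
$H\omega$, that is, parallel to $JH\omega$. The factor is determined by
$\omega\wedge JH\omega=c$.

Below we twice have to select, measurably in a parameter, an element of a
nonempty compact set whose graph is closed. The lexicographically smallest
element is such a selection.

\begin{proof}[Proof of Theorem~\ref{thm:class}--(ii)]
The largest eigenvalue of $\hA$ is $k_A=(\Lambda_A/\lambda_A)^{1/2}$, and
$a=(\lambda_A\Lambda_A)^{1/2}$. Hence
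\[
k_Aq_A(w)=\Lambda_Aw_1^2+(w_2+b_Aw_1)^2/\lambda_A .
\]
Let $Q=\max_{A\in\cK}k_Aq_A$ and $W=\{Q\le1\}\in\cW$. Using polar coordinates and
the substitution $t=\tan\theta$, we get
\begin{equation}\label{area}
|W|=\frac12\int_0^{2\pi}\frac{\dd\theta}{Q(e^{i\theta})}
=\int_{-\infty}^\infty\frac{\dd t}{Q(1,t)}.
\end{equation}
So the right hand side of \eqref{rotation} is $\alpha:=|W|/\pi$. Since
$k_Aq_A(W)\le1$ for $A\in\cK$, Corollary~\ref{cor:class} applies with $V=B$, and
$\alpha$ is admissible.

Let $w(\theta)=\omega(\alpha\theta)$, which is $2\pi$-periodic. Choose measurably
$A_\theta\in\cK$ with $k_{A_\theta}q_{A_\theta}(w(\theta))=1$. By \eqref{contact},
$w$ solves \eqref{ode} with $p=k_{A_\theta}$ and with the numbers $a,b$ of
$A_\theta$. We apply Lemma~\ref{lem:homog} with $V=B$. The resulting matrix
$A(re^{i\theta})$ has the same antisymmetric part as $A_\theta$, and its symmetric
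part has the same eigenvalues as that of $A_\theta$. It is therefore conjugate to
$A_\theta$ by a rotation, and belongs to $\cK$. The solution
$u=r^\alpha w_1(\theta)$ has the required growth.
\end{proof}

Part (i) needs a further construction. The boundary of a convex hull may contain
segments, along which no ellipse $G^{1/2}B$ touches it. In the corresponding
sectors we alternate two matrices of $\cS$, in layers which become thinner toward
the origin.

We use the basic properties of quasiconformal maps, the measurable Riemann mapping
theorem, and the Teichm\"uller--Wittich--Belinski\u{\i} theorem
\cite[Chapter~V, \S6]{LV}. The last of these states that if $F$ is a
quasiconformal map of the plane with $F(0)=0$, and its complex dilatation $\mu$
satisfies $\int_B|\mu(z)||z|^{-2}<\infty$, then $F(z)/z$ has a finite nonzero limit
as $z\to0$.

\begin{Lemma}\label{lem:layers}
Let $\cS$ and $V$ be as in Theorem~\ref{thm:class}--(i), and let
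$\beta_1=\pi/|V|$. In the interior of $V$ there are a measurable field $G$ with
values in $\cS$ and a quasiconformal map $f_1$ such that $Df_1\,GJ=J\,Df_1$ a.e.\
and, for small $|x|$,
\[
C^{-1}|x|^{\beta_1}\le|f_1(x)|\le C|x|^{\beta_1}.
\]
\end{Lemma}
\begin{proof}
We use the coordinates $x=e^s\gamma(t)$, $s<0$. For $j\ge1$, let $s_j=-\log j$ and
$\delta_j=s_j-s_{j+1}$. Note that $\delta_j\le\log2$, and that
$\delta_j\le1/j\le2e^s$ for $s\in[s_{j+1},s_j]$.

{\em Step 1: the layers.}
The curve $\de V$ contains at most countably many maximal segments. Let
$[t_0,t_1]$ be the parameter interval of one of them. Because
$\gamma\wedge\gamma'=1$, the map $\gamma$ is affine on $[t_0,t_1]$. On each
rectangle $[s_{j+1},s_j]\times[t_0,t_1]$ we define
\[
\chi(s,t)=\delta_j(t_1-t_0)\big(\min\{y,z\}-yz\big),\qquad
y=\frac{s-s_{j+1}}{\delta_j},\quad z=\frac{t-t_0}{t_1-t_0}.
\]
Outside all these rectangles we put $\chi=0$. Since $\chi$ vanishes on the
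boundary of each rectangle, it is Lipschitz and $T$-periodic in $t$. For
$s\in[s_{j+1},s_j]$ we have $|\chi_t|\le\delta_j$. In a rectangle,
$\chi_s=t_1-t$ where $y<z$, and $\chi_s=t_0-t$ where $y>z$. Outside the
rectangles, $\chi_s=0$ a.e.

It follows that, for a.e.\ $(s,t)$, the point
\[
\zeta=\gamma(t)+\chi_s(s,t)\gamma'(t)
\]
is either an endpoint of a maximal segment, or a point of $\de V$ interior to no
segment of $\de V$. In both cases $\zeta$ is an extreme point of $V$. It therefore
belongs to the compact set $\bigcup_{G\in\cS}G^{1/2}B$, and we can choose
measurably $G(x)\in\cS$ with $\zeta\in G^{1/2}B$.
We have $\bra\zeta,\nu\ket=1=\max_V\bra\cdot,\nu\ket$. So $\zeta$ maximizes
$\bra\cdot,\nu\ket$ on the ellipse $G^{1/2}B$, and the maximum is $1$. This forces
$\zeta=G\nu$, whence
\[
GJ\zeta=GJG\nu=J\nu=\gamma'.
\]
Let $P=P(x)$ be the matrix which sends $\zeta,\gamma'$ to $(1,0),(0,1)$. Then $P$
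is bounded, $\det P=1$ and $PGJ=JP$.

{\em Step 2: an approximate solution.}
Let
\[
f_0(x)=\exp\big(\beta_1[s+i(t-\chi(s,t))]\big),\qquad f_0(0)=0.
\]
Since $\beta_1T=2\pi$ and $|\chi_t|\le\log2<1$, this is a homeomorphism from the
interior of $V$ onto the open unit disc, locally bi-Lipschitz away from the
origin. With $c=\beta_1e^{-s}f_0$, we compute
\[
Df_0\,\zeta=e^{-s}(\de_s+\chi_s\de_t)f_0=c\,(1-i\chi_s\chi_t),\qquad
Df_0\,\gamma'=e^{-s}\de_tf_0=ic\,(1-\chi_t).
\]
Regarding multiplication by $c$ as a conformal matrix, we can write this as
\[
Df_0=c\,EP,\qquad
E=\begin{pmatrix}1&0\\-\chi_s\chi_t&1-\chi_t\end{pmatrix}.
\]
Here $\det E\ge1-\log2$ and $|E-I|\le Ce^s=C|f_0|^{1/\beta_1}$. In particular,
$f_0$ is quasiconformal.

{\em Step 3: correction.}
Let $\mu(f_0(x))$ be the complex dilatation of the linear map $cE^{-1}c^{-1}$, and
let $\mu=0$ outside $B$. By Step~2, $\|\mu\|_\infty<1$ and
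$|\mu(z)|\le C|z|^{1/\beta_1}$. Let $F$ be a quasiconformal map of the plane with
dilatation $\mu$ and $F(0)=0$, and put $f_1=F\circ f_0$.
For a.e.\ $x$, the matrix $DF(f_0(x))$ equals $c'cE^{-1}c^{-1}$ with $c'$
conformal. Thus $Df_1=c'cP$, and $Df_1\,GJ=J\,Df_1$.
By the Teichm\"uller--Wittich--Belinski\u{\i} theorem, $|f_1|$ is comparable near
the origin to $|f_0|=e^{\beta_1s}$, and hence to $|x|^{\beta_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}--(i)]
For $A\in\cK$ we have $q_A(W)\le1$ and $\hA^{1/2}B\subset V$. By
Corollary~\ref{cor:class}, the exponent $\alpha=|W|/|V|$ is admissible.

Let $\beta_2=|W|/\pi$ and $w(\theta)=\omega(\beta_2\theta)$. Choose measurably
$(a(\theta),b(\theta))\in Z$ with $q_{a(\theta),b(\theta)}(w(\theta))=1$. By
\eqref{contact}, $w$ solves \eqref{ode} with exponent $\beta_2$ and $p\equiv1$.
By Lemma~\ref{lem:homog}, applied with the star body $B$, the homeomorphism
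$f_2(re^{i\theta})=r^{\beta_2}w(\theta)$ satisfies $Df_2\,J=JH\,Df_2$. In
particular, it is quasiconformal.

Take $G$ and $f_1$ from Lemma~\ref{lem:layers}, and set
\[
f=f_2\circ f_1,\qquad A(x)=a(\arg f_1(x))\,G(x)+b(\arg f_1(x))\,J\in\cK .
\]
The map $f$ is quasiconformal, and the chain rule gives $Df\,GJ=JH\,Df$ a.e. By
Lemma~\ref{lem:algebra}--(ii), its first component $u$ solves \eqref{elliptic}.
Near the origin we have $|f(x)|\ge c|x|^{\beta_1\beta_2}=c|x|^\alpha$.
The image of a small circle $\{|x|=r\}$ is a Jordan curve surrounding $f(0)=0$,
so it meets the real axis. At the corresponding point of the circle,
$|u|=|f|\ge cr^\alpha$.
\end{proof}

\section*{Appendix}
We first record an area. For $0<a_0\le a_1$ let
$W(a_0,a_1)=\{q_{a_0,0}\le1\}\cap\{q_{a_1,0}\le1\}$. Since $q_{a,0}(w)$ is convex
in $a$, we have $q_{a,0}\le1$ on this set for every $a\in[a_0,a_1]$. By
\eqref{area},
\begin{equation}\label{lens}
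|W(a_0,a_1)|=2\int_0^{\sqrt{a_0a_1}}\frac{\dd t}{a_1+t^2/a_1}
+2\int_{\sqrt{a_0a_1}}^\infty\frac{\dd t}{a_0+t^2/a_0}
=4\arctan\sqrt{\frac{a_0}{a_1}}.
\end{equation}

\begin{proof}[Comparison with Theorem~\ref{thm:known}--(iii)]
Let $A$ be symmetric and let $S=x_0+r\de B$. On $S$ we have $b=0$,
$a=\sqrt{\det A}$ and $p=\bra An,n\ket/a$. Given $\varphi,\psi$, put
$\Phi=\sup\varphi$, $\Psi=\inf\psi$ and
\[
\tilde p=\sqrt{\frac{\Phi\psi}{\Psi\varphi}}\;p,\qquad
\tilde a=\sqrt{\frac{\Phi\Psi}{\varphi\psi}}\;a .
\]
Then $\tilde p\tilde a\ge pa$ and $\tilde p/\tilde a\ge p/a$, so
$p\,q_{a,0}\le\tilde p\,q_{\tilde a,0}$. For $W=W(\inf\tilde a,\sup\tilde a)$ this
gives $p\,q_A(W)\le\tilde p$. By \eqref{lens},
\[
\alpha_B(x_0,r)\ge2|W|\left(\int_0^{2\pi}\tilde p\dd t\right)^{-1}
=\beta(S,\varphi,\psi).\qedhere
\]
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:values}]
(i) The maximum in \eqref{rotation} is $\Lambda+(|t|+M)^2/\lambda$. Thus
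$\alpha(\cK)=\frac2\pi\int_M^\infty(\Lambda+t^2/\lambda)^{-1}\dd t$, which is the
stated value.

(ii) The expression $k\nu_1^2+\nu_2^2/k$ is convex in $k$. For both classes,
therefore, $V$ is the convex hull of the two ellipses with $k=\Lambda^{\pm1}$.
Their common tangent $x_1+x_2=c$, where $c^2=\Lambda+1/\Lambda$, touches them at
$(\Lambda,1/\Lambda)/c$ and $(1/\Lambda,\Lambda)/c$. So $V$ consists of four
triangles of area $\frac12(\Lambda-1/\Lambda)$ and eight elliptic sectors of area
$\frac12\arctan(1/\Lambda)$.

For real $\mu$, the Beltrami equation is the system $\nabla v=JA\nabla u$ with
$A=\diag(k,1/k)$ and $k=(1-\mu)/(1+\mu)$. Both $u$ and $v$ then solve
\eqref{elliptic}, and the map $f_1$ of Lemma~\ref{lem:layers} is extremal.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:sharp}--(i)]
We vary the area as in the classical solution of Minkowski's problem.
Let the distribution give mass $m_i>0$ to the triple $(p_i,a_i,b_i)$, with
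$\sum m_i=2|V|$. Let $q_1,\dots,q_N$ be the distinct forms among the
$q_{a_i,b_i}$, and let $M_j$ be the sum of $m_ip_i$ over those $i$ for which
$q_{a_i,b_i}=q_j$. For $c\in[0,\infty)^N$ put
\[
W_c=\bigcap_j\{q_j\le c_j\},\qquad
\cA(c)=|W_c|=\frac12\int_0^{2\pi}\min_j\frac{c_j}{q_j(e^{i\theta})}\dd\theta.
\]
Every $W\in\cW$ is contained in $W_c$ for $c_j=q_j(W)$, and $q_j(W_c)\le c_j$ for
every $c$. Hence the value of \eqref{alphaV} for this distribution is
\[
\alpha=\max_{c\ne0}\frac{2\cA(c)}{\sum_jM_jc_j}.
\]
The maximum exists because $\cA$ is continuous and homogeneous of degree $1$. It
is attained at a point $c$ with positive coordinates, because $\cA$ vanishes when
some $c_j=0$.

Distinct forms with unit determinant are not proportional. So the minimum in the
formula for $\cA(c)$ is attained by a single $j$, except for finitely many
$\theta$. By dominated convergence, the partial derivatives of $\cA$ exist at $c$,
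and $c_j\de_j\cA(c)$ is the area of the cone over
$\Gamma_j=\de W_c\cap\{q_j=c_j\}$. Maximality gives $2\de_j\cA(c)=\alpha M_j$.
Therefore, in the parametrization $\omega(s)$ of $\de W_c$, the set $\Gamma_j$ is a
finite union of intervals of total length $\alpha M_jc_j$, up to finitely many
points.

We divide $\Gamma_j$ among the indices $i$ with $q_{a_i,b_i}=q_j$, giving to $i$
finitely many intervals of total length $\alpha m_ip_ic_j$. On these intervals we
introduce a new parameter by $\mathrm ds=\alpha p_ic_j\dd t$. The index $i$ then
occupies a set of $t$-length $m_i$, and $w(t)=\omega(s(t))$ has period $2|V|$. By
\eqref{contact}, $w$ solves \eqref{ode} with $(p,a,b)=(p_i,a_i,b_i)$ on that set.
Lemma~\ref{lem:homog} provides the required $A$ and $u$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:sharp}--(ii)]
Let $p_{ij}(\theta)$ be the entries of $A$ in the polar frame $e_\rho=e^{i\theta}$,
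$e_\theta=Je_\rho$. Define
\[
\kappa=2\pi\left(\int_0^{2\pi}\frac{1+ip_{12}}{p_{22}}\right)^{-1},\qquad
\phi(\theta)=\kappa\int_0^\theta\frac{i-p_{12}}{p_{22}},\qquad
f=\rho^\kappa e^{\phi(\theta)}.
\]
Then $\alpha:=\mathrm{Re}\,\kappa>0$ and $\phi(2\pi)=2\pi i$. So $f$ is single
valued and belongs to $H^1_{\mathrm{loc}}$. Since
$AJe_\rho=p_{12}e_\rho+p_{22}e_\theta$, we have
$Df\,AJe_\rho=i\kappa f/\rho=J\,Df\,e_\rho$. By Lemma~\ref{lem:algebra}--(ii),
$u=\mathrm{Re}\,f$ solves \eqref{elliptic}.

For a star body with $\rho_V=e^{-h}$ we have $\nu=e^h(e_\rho+h'e_\theta)$ and
$\mathrm dt=e^{-2h}\dd\theta$. Using $\det A=1$, we find
\begin{equation}\label{functional}
\int_0^Tp\dd t=\int_0^{2\pi}\frac{1+(p_{12}+p_{22}h')^2}{p_{22}}\dd\theta.
\end{equation}
Choose $h=\mathrm{Re}\,\phi/\alpha$, so that $V=\{|f|\le1\}$. Then $f$ maps $r\de V$
onto the circle of radius $r^\alpha$, and $\osc_{rV}u=2r^\alpha$. Moreover,
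$p_{12}+p_{22}h'=-\mathrm{Im}\,\kappa/\alpha$ is constant. Since
$\int_0^{2\pi}p_{22}^{-1}=2\pi\,\mathrm{Re}(1/\kappa)=2\pi\alpha/|\kappa|^2$, the
integral \eqref{functional} equals $2\pi/\alpha$. By \eqref{unimodular},
$\alpha_V(0,1)=\alpha$.

Finally, \eqref{functional} is strictly convex in $h'$, and its Euler--Lagrange
equation among periodic functions says that $p_{12}+p_{22}h'$ is constant. Hence
our $h$ is the only minimizer, up to additive constants. The choice $h=0$, which
corresponds to $V=B$, is a minimizer only if $p_{12}=\bra An,Jn\ket$ is constant.
\end{proof}

\end{document}
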